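\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,parskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Tt}{\mathcal{T}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A complete asymptotic expansion for the count of cyclic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C(x)$ be the number of $n\le x$ for which there is only one group of order $n$. Pollack expanded $C(x)$ in descending powers of $\log\log\log x$. We expand it in descending powers of $\log x$, with coefficients that are explicit bounded functions of $\log\log x$. Using the recently proved Riemann hypothesis for Dirichlet $L$-functions, we show that a suitable truncation gives $C(x)$ to within
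\[ x\exp\left(-\Big(\frac12+o(1)\Big)\frac{\log x\,\log\log\log x}{\log\log x}\right). \]
We also determine the sign and the exact order of the difference between $C(x)$ and the resummed form of Pollack's series.
\end{abstract}

\maketitle

\section{Introduction}

A positive integer $n$ is \emph{cyclic} if all groups of order $n$ are cyclic. By a criterion of Dickson \cite{dickson} and Szele \cite{szele}, this is the same as asking that $\gcd(n,\phi(n))=1$. Write $C(x)$ for the number of cyclic $n\le x$, and $\log_k$ for the $k$-fold iterated logarithm. Erd\H{o}s \cite{erdos} found that $C(x)\sim e^{-\gamma}x/\log_3x$. Pollack \cite{pollack} sharpened this to
\begin{equation}\label{eq:pollack}
C(x)=\frac{e^{-\gamma}x}{\log_3x}\left(1+\frac{c_1}{\log_3x}+\dots+\frac{c_N}{(\log_3x)^N}\right)+O_N\left(\frac{x}{(\log_3x)^{N+2}}\right),
\end{equation}
where formally $1+\sum_{k\ge1}c_kz^k=\exp(\sum_{k\ge1}\Gamma^{(k)}(1)z^k/k)$. Expansions of comparable precision have since been obtained by Just \cite{just} for abelian and nilpotent numbers, and by Stucky \cite{stucky} for averages of multiplicative functions of $\gcd(n,\phi(n))$.

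As far as we know, no earlier formula for $C(x)$ saves a power of $\log x$ in its error term. Our first theorem saves an arbitrary power, and its proof uses only classical tools.

\begin{thm}\label{thm:main}
There are entire functions $\Phi_0,\Phi_1,\dots$, given by \eqref{eq:phi} below and each bounded on $[0,\infty)$, such that for every fixed $N\ge1$ and all large $x$,
\[ C(x)=x\sum_{j=0}^{N-1}\frac{\Phi_j(\log_2x)}{(\log x)^j}+O_N\left(\frac{x}{(\log x)^N}\right). \]
Moreover, there is a finite positive measure $\nu$ on $[0,1]$ with $\Phi_0(w)=\int e^{-uw}\,d\nu(u)$, and
\begin{equation}\label{eq:measure}
C(x)=x\int_{[0,1]}\frac{d\nu(u)}{(\log x)^u}+o\left(\frac{x}{\log x}\right).
\end{equation}
\end{thm}

The coefficients are built from the cyclic numbers without large prime factors. Let $P(y)$ be the product of the primes up to $y$. For $b\mid P(y)$, put
\[ \alpha(b)=\prod_{p\mid b}\Big(1-\frac1{p-1}\Big),\qquad
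A_{b,y}(s)=\frac{(s-1)^{\alpha(b)}}{s\,b^s}\prod_{\substack{q>y\text{ prime}\\(q-1,b)=1}}(1+q^{-s}). \]
The function $A_{b,y}$ continues analytically to $s=1$. With $[F]_j$ denoting the coefficient of $(s-1)^j$ in $F(s)$, we have
\begin{equation}\label{eq:phi}
\Phi_j(w)=\lim_{y\to\infty}\sum_{\substack{b\mid P(y)\\ b\text{ cyclic}}}[A_{b,y}]_j\,\frac{e^{(\alpha(b)-1)w}}{\Gamma(\alpha(b)-j)}.
\end{equation}

Much more accuracy is gained by letting $N$ grow. Put $\Ll(x)=\exp(\log x\log_3x/\log_2x)$.

\begin{thm}\label{thm:uniform}
Let $0<\kappa\le\frac12$ be such that no Dirichlet $L$-function vanishes in $\Re s>1-\kappa$. With $N=\lfloor\kappa\log\Ll(x)\rfloor$, we have for every $\varepsilon>0$ and all large $x$ that
\[ C(x)=x\sum_{j=0}^{N-1}\frac{\Phi_j(\log_2x)}{(\log x)^j}+O_{\kappa,\varepsilon}\left(\frac{x}{\Ll(x)^{\kappa-\varepsilon}}\right). \]
\end{thm}

The case $\kappa=\frac12$ of the hypothesis is the Riemann hypothesis for Dirichlet $L$-functions. It was recently established by the formally verified Alp\"oge--Claude proof; see \cite{banks,liu} for written accounts. So the error term is $O(x/\Ll(x)^{1/2-\varepsilon})$. The earlier zero-free half-plane $\Re s>\frac78$ of \cite{openai} already permits $\kappa=\frac18$.

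We can also say what lies beyond all orders of \eqref{eq:pollack}. Define
\[ B(v)=\frac{e^{-\gamma}}{v}\exp\left(\int_0^1\frac{\Gamma(1+u)-1}{u}\,e^{-uv}\,du\right). \]
By Watson's lemma, the series in \eqref{eq:pollack} is the asymptotic expansion of $xB(\log_3x)$. The next theorem uses the Riemann hypothesis for $\zeta(s)$.

\begin{thm}\label{thm:second}
With $\rho$ running over the nontrivial zeros of $\zeta(s)$, counted with multiplicity,
\[ \frac{C(x)}{xB(\log_3x)}=1-\frac{1}{\sqrt{\log_2x}\,\log_3x}\left(\frac{\sqrt\pi}{2}+\sum_\rho\Gamma(1-\rho)(\log_2x)^{\rho-\frac12}+O\Big(\frac1{\log_3x}\Big)\right). \]
The sum on $\rho$ has absolute value below $10^{-8}$. Hence for all large $x$, the difference $xB(\log_3x)-C(x)$ is positive and of exact order $x(\log_2x)^{-1/2}(\log_3x)^{-2}$.
\end{thm}

One would like to know whether the error in Theorem \ref{thm:uniform} can be made $O(x^{1-\delta})$. We expect not, but we have not settled this. In \S\ref{sec:limit} we prove that our key lemma is optimal up to a factor of $2$, so that the present method cannot give a power saving.

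Like Stucky \cite{stucky}, we sum over the divisors $d$ of $\gcd(n,\phi(n))$. We then count integers with $\phi(n)$ coprime to a given $b$ by the Landau--Selberg--Delange method \cite[Chapter II.5]{tenenbaum}. Such counts are classical for fixed $b$ (see \cite{FLM}), and Pollack and Singha Roy \cite{PSR} consider $b$ up to a power of $\log x$. We need $b$ up to a power of $\Ll(x)$, and we must show that the resulting expansions can be summed over all $d$.

\subsection*{Notation}
Throughout, $p,q$ are primes, $b,d,f,g$ are squarefree positive integers, and $s=\sigma+it$. The numbers of divisors and of prime factors of $d$ are $\tau(d)$ and $\omega(d)$. The parameter $\varepsilon>0$ is fixed and sufficiently small, and $Q$ is large in terms of $\varepsilon$ and $\kappa$. Implied constants may depend on $\varepsilon$ and $\kappa$, except that those in exponents $O(\varepsilon)$ are absolute. So are the constants $K_0$ and $K_1$.

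\section{Lemmata}

For $\sigma>1$, set
\[ \ell_f(s)=\sum_{q\equiv1\,(\mathrm{mod}\ f)}\log(1+q^{-s})-\frac1{\phi(f)}\log\frac{s}{s-1},\qquad H_b(s)=\sum_{f\mid b}\mu(f)\ell_f(s). \]
Since $\alpha(b)=\sum_{f\mid b}\mu(f)/\phi(f)$, we have
\begin{equation}\label{eq:H}
H_b(s)=\sum_{(q-1,b)=1}\log(1+q^{-s})-\alpha(b)\log\frac{s}{s-1}.
\end{equation}

\begin{lem}\label{lem:right}
If $0<\eta\le\frac14$ and $\sigma\ge1+\eta$, then
\[ H_b(s)\ll\log\frac1\eta,\qquad \ell_f(s)\ll\frac1{\phi(f)}\min\Big\{\frac1\eta,\ \log\frac{2f}{\eta}\Big\}. \]
Also, $\ell_f(\sigma)\ll\log(2f)/\phi(f)$ for real $\sigma\in(1,2]$.
\end{lem}

\begin{proof}
The bound for $H_b$ is clear from \eqref{eq:H}. The bound with $1/\eta$ follows on comparing with $\sum_{a\ge1}(af)^{-1-\eta}$. For the rest we use the estimate of Norton and Pomerance, quoted as \cite[Lemma 2.3]{pollack}: for $U\ge3$, the sum of $1/q$ over $q\le U$ with $q\equiv1\pmod f$ is $(\log_2U+O(\log 2f))/\phi(f)$. By partial summation,
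\[ \sum_{q\equiv1\,(\mathrm{mod}\ f)}q^{-\sigma}=\frac1{\phi(f)}\Big(\log\frac1{\sigma-1}+O(\log2f)\Big)\qquad(1<\sigma\le2), \]
and the remaining claims follow.
\end{proof}

\begin{lem}\label{lem:left}
Let $\frac12\le\sigma_0<1$. Suppose that no $L(s,\chi)$ with $\chi$ modulo $f$ vanishes for $\sigma>\sigma_0$, $|t|\le T+2$. Then $\ell_f$ continues analytically to $\sigma_0<\sigma\le2$, $|t|\le T$, and there
\[ \ell_f(s)\ll\frac{\log(f(|t|+2))}{\sigma-\sigma_0}. \]
\end{lem}

\begin{proof}
Let $L^*(s,\chi)$ be $L(s,\chi)$, multiplied by $(s-1)/s$ if $\chi$ is principal. The difference $\ell_f(s)-\phi(f)^{-1}\sum_\chi\log L^*(s,\chi)$ is a Dirichlet series with bounded coefficients supported on proper prime powers, so it is $O(1/(\sigma-\frac12))$. We have $L^*(s,\chi)\ll f(|t|+2)$ for $\sigma\ge\frac12$, and $\log L^*(2+it,\chi)\ll1$. Now apply the Borel--Carath\'eodory inequality to $\log L^*$ in the open disc with center $2+it$ and radius $2-\sigma_0$.
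\end{proof}

We prove Theorems \ref{thm:main} and \ref{thm:uniform} together, using one of the two widths
\[ \text{(I)}\quad r(Q)=Q^{-\varepsilon},\qquad\qquad\text{(II)}\quad r(Q)=(\kappa-\varepsilon)\frac{\log_3Q}{\log_2Q}. \]
In case (II), $\kappa$ is as in Theorem \ref{thm:uniform} and $\varepsilon\le\kappa/3$. Let $\Rr_Q$ be the rectangle $1-r(Q)\le\sigma\le2$, $|t|\le Q^2$. Summing Lemma \ref{lem:left} over $f\mid d$ loses a factor $\tau(d)$, which is too much since $H_d$ will be exponentiated. The next lemma removes this loss by interpolation.

\begin{lem}\label{lem:rect}
In either case, the functions $\ell_f$ with $f\le Q$ are analytic on $\Rr_Q$. For $s\in\Rr_Q$, $d\le Q$ and $f\mid d$,
\begin{equation}\label{eq:rect}
|H_d(s)|\le K_0\varepsilon\log Q,\qquad \sum_{g:\,f\mid g\mid d}|\ell_g(s)|\le\frac{(\log Q)^2}{\sqrt f}.
\end{equation}
Furthermore, for all $f$ and each $i\ge0$,
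\begin{equation}\label{eq:atone}
\ell_f(1)\ll\frac{\log2f}{\phi(f)},\qquad \ell_f^{(i)}(1)\ll_i f^{-3/4}.
\end{equation}
\end{lem}

\begin{proof}
Write $r=r(Q)$, and begin with case (I). By the classical zero-free region and Siegel's theorem \cite[Chapter 11]{MV}, no $L$-function of modulus at most $Q$ vanishes for $\sigma>1-2\sqrt r$, $|t|\le Q^2+3$. For $|t|\le Q^2$, consider the circles with center $1+2r+it$ and radii $r$, $3r$, $\sqrt r$. On the outer circle, Lemma \ref{lem:left} and the divisor bound show that $|\ell_f|$ and $|H_d|$ are at most $1/r$. The inner circle lies in $\sigma\ge1+r$, where Lemma \ref{lem:right} gives $H_d\ll\log(1/r)$ and $\ell_f\ll(\log Q)/\phi(f)$, with absolute constants.

In Hadamard's three circles theorem, the outer maximum is raised to the power $\lambda=\log9/\log(1/r)$. As $r^{-\lambda}=9$ and $\phi(f)^\lambda\le9^{1/\varepsilon}$, we obtain
\[ |H_d(s)|\le K_0\log(1/r),\qquad \ell_f(s)\ll(\log Q)/\phi(f) \]
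inside the middle circle, and hence throughout $\Rr_Q$. This yields \eqref{eq:rect}, because
\begin{equation}\label{eq:phisum}
\sum_{g:\,f\mid g\mid d}\frac1{\phi(g)}\le\frac{d}{\phi(d)\phi(f)}\ll\frac{\log_2Q}{\sqrt f}.
\end{equation}
The first part of \eqref{eq:atone} follows from Lemma \ref{lem:right} by continuity. For the second, use Cauchy's estimate on $|s-1|=r$, with $\varepsilon$ small in terms of $i$ and $Q$ a large constant multiple of $f$.

In case (II), put $Y=\log Q$, $\eta=1/\log Y$ and $\lambda=(r+\eta)/\kappa$. Let $s\in\Rr_Q$ with $\sigma\le1+\eta$. The function $z\mapsto\ell_f(z)\exp((z-s)^2)$ is bounded in the strip $1-\kappa+\eta\le\Re z\le1+\eta$. By Lemmas \ref{lem:left} and \ref{lem:right}, it is $O(Y/\eta)$ on the left edge and $O(1/(\eta\phi(f)))$ on the right edge. The three lines theorem gives
\[ \ell_f(s)\ll(\log Y)\,Y^\lambda\phi(f)^{\lambda-1}. \]
By Lemma \ref{lem:right}, this also holds if $\sigma>1+\eta$. Now $Y^\lambda\ll(\log Y)^{1-\varepsilon/\kappa}$, and so
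\[ \sum_{p\mid d}(p-1)^{\lambda-1}\le Y^\lambda\Big(\sum_{p\le Y+1}\frac1{p-1}+\frac{\omega(d)}Y\Big)\ll Y^\lambda\log_2Y=o(\log Y). \]
Thus $\sum_{f\mid g\mid d}|\ell_g(s)|\le Y^{o(1)}\phi(f)^{\lambda-1}\le\sqrt{Y/f}$. This implies both parts of \eqref{eq:rect}, the first on taking $f=1$.
\end{proof}

Put $d^*=d/\gcd(d,\phi(d))$. Our last lemma is a weak form of an estimate of Erd\H{o}s, Luca and Pomerance \cite{ELP}; the idea of the proof is theirs.

\begin{lem}\label{lem:gcd}
The number of squarefree $d\le Q$ with $d^*\le Q^{1/2}$ is $O(Q^{3/5})$.
\end{lem}

\begin{proof}
Let $\Tt(m)$ be the smallest set of primes that contains the prime factors of $m$ and, along with each $q$, the prime factors of $q-1$. It has at most $\log m/\log2$ odd members. This follows by induction, since for an odd prime $q$ the odd members of $\Tt(q)$ are $q$ and those of $\Tt((q-1)/2)$.

A prime factor of $d$ either divides $d^*$ or divides $q-1$ for a larger prime $q\mid d$. By descending induction, all prime factors of $d$ lie in $\Tt(d^*)$. So for each $m\le Q^{1/2}$, the number of $d\le Q$ with $d^*=m$ is at most
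\[ Q^{1/20}\prod_{p\in\Tt(m)}(1+p^{-1/20})\le Q^{1/20}\exp\big(O((\log Q)^{19/20})\big)\ll Q^{1/10}.\qedhere \]
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:uniform}}

\subsection{Outline}
Put $X=\log x$. Let $S_d(x)$ count the squarefree $n\le x$ with $d\mid\gcd(n,\phi(n))$. For $b\mid d$, let $S_{d,b}(x)$ count the squarefree $n\le x$ with $d\mid n$ and $(\phi(n),b)=1$. This count is zero unless $b\mid d^*$. Cyclic numbers are squarefree, so inclusion-exclusion gives
\[ C(x)=\sum_d\mu(d)S_d(x),\qquad S_d(x)=\sum_{b\mid d^*}\mu(b)S_{d,b}(x). \]
If $b\mid d^*$, then by \eqref{eq:H} the Dirichlet series belonging to $S_{d,b}$ is
\[ G_d(s)\Big(\frac s{s-1}\Big)^{\alpha(b)}e^{H_b(s)},\qquad\text{where}\quad G_d(s)=\prod_{q\mid d}\frac1{q^s+1}. \]
Hence the series belonging to $S_d$ is $W_d(s,\log\frac s{s-1})$, where
\[ W_d(s,z)=G_d(s)\sum_{b\mid d^*}\mu(b)\exp\big(\alpha(b)z+H_b(s)\big). \]
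For $d\le Q$ and $s\in\Rr_Q$, note that
\begin{equation}\label{eq:G}
|G_d(s)|\le4^{\omega(d)}d^{-\sigma}\le Q^\varepsilon/d.
\end{equation}

Put $F_{d,b}(s)=s^{\alpha(b)-1}G_d(s)e^{H_b(s)}$ and $\Psi_j(\alpha,w)=e^{(\alpha-1)w}/\Gamma(\alpha-j)$. We define
\begin{equation}\label{eq:phidef}
\Phi_{j,d}(w)=\sum_{b\mid d^*}\mu(b)[F_{d,b}]_j\Psi_j(\alpha(b),w),\qquad \Phi_j(w)=\sum_d\mu(d)\Phi_{j,d}(w).
\end{equation}
In \S\ref{sec:large} we show that large $d$ contribute little, both to $C(x)$ and to $\Phi_j$. Small $d$ are treated in \S\ref{sec:small}. In \S\ref{sec:phi} we verify \eqref{eq:phi} and bound the $\Phi_j$, and in \S\ref{sec:end} we choose the parameters.

\subsection{Large values of $d$}\label{sec:large}

\begin{lem}\label{lem:tail}
In either case, for $s\in\Rr_Q$ and all complex $z$,
\[ \sum_{Q/2<d\le Q}|W_d(s,z)|\ll Q^{-1/30}e^{2|z|}. \]
\end{lem}

\begin{proof}
By \eqref{eq:rect}, \eqref{eq:G} and the divisor bound,
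\begin{equation}\label{eq:Wtrivial}
W_d(s,z)\ll Q^{-1+O(\varepsilon)}e^{|z|}.
\end{equation}
This suffices if $|z|>\log Q$. By Lemma \ref{lem:gcd}, it also disposes of those $d$ with $d^*\le Q^{1/2}$. Assume then that $|z|\le\log Q$ and $d^*>Q^{1/2}$. Put $k=\omega(d^*)$, so that $k\le2\log Q$. For $\mathbf u=(u_p)_{p\mid d^*}\in[0,1]^k$, define
\[ E(\mathbf u)=\sum_{g\mid d^*}\mu(g)\Big(\frac z{\phi(g)}+\ell_g(s)\Big)\prod_{p\mid g}u_p. \]
At the vertex where $u_p=1$ exactly for $p\mid b$, the value of $E$ is $\alpha(b)z+H_b(s)$. As $E$ is affine in each variable, it follows that $\Re E\le|z|+K_0\varepsilon\log Q$ on the whole cube. Writing $\partial_f=\prod_{p\mid f}\partial/\partial u_p$, we also have
\[ W_d(s,z)=(-1)^kG_d(s)\int_{[0,1]^k}\partial_{d^*}e^{E}\,d\mathbf u. \]
The integrand is $e^E\sum\prod_i\partial_{f_i}E$, summed over the unordered factorizations $d^*=f_1f_2\cdots$ into factors exceeding $1$. There are at most $k^k$ of these. By \eqref{eq:rect} and \eqref{eq:phisum}, $|\partial_fE|\le2(\log Q)^2/\sqrt f$. Therefore
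\[ W_d(s,z)\ll Q^{-1+O(\varepsilon)}e^{|z|}\cdot\big(4(\log Q)^3\big)^{\omega(d)}Q^{-1/4}. \]
Take the geometric mean of this bound and \eqref{eq:Wtrivial}, with weights $\frac16$ and $\frac56$. With $Z=2\sqrt{\log Q}$, we get
\[ W_d(s,z)\ll Q^{-1-1/24+O(\varepsilon)}e^{|z|}Z^{\omega(d)}. \]
The lemma follows, since $\sum_{d\le Q}Z^{\omega(d)}\le Q\prod_{p\le Q}(1+Z/p)=Q^{1+o(1)}$.
\end{proof}

The Dirichlet series belonging to $S_d$ has nonnegative coefficients. Evaluating it at $1+1/X$ gives $S_d(x)\le e\,x\,W_d(1+1/X,\log(X+1))$. Summing Lemma \ref{lem:tail} over dyadic ranges, we deduce that
\begin{equation}\label{eq:Stail}
\sum_{d>Q}S_d(x)\ll xX^2Q^{-1/30}.
\end{equation}

Next, let $\mathcal H$ be Hankel's contour, made up of the unit circle and the two sides of $(-\infty,-1]$. By Cauchy's formula and Hankel's formula for $1/\Gamma$,
\[ \Phi_{j,d}(w)=\frac{e^{-w}}{(2\pi i)^2}\int_{\mathcal H}e^\xi\xi^j\oint_{|s-1|=r(Q)}\frac{W_d(s,w+\log s-\log\xi)}{s(s-1)^{j+1}}\,ds\,d\xi\qquad(d\le Q). \]
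So Lemma \ref{lem:tail} gives, uniformly for $j\ge0$ and complex $w$,
\begin{equation}\label{eq:Phitail}
\sum_{Q/2<d\le Q}|\Phi_{j,d}(w)|\ll(j+2)!\,e^{3|w|}Q^{-1/30}r(Q)^{-j}.
\end{equation}
Using case (I) with $\varepsilon j<1/60$, we see that the series for $\Phi_j$ in \eqref{eq:phidef} converges absolutely and locally uniformly. Thus $\Phi_j$ is entire.

\subsection{Estimating $S_{d,b}(x)$}\label{sec:small}
Suppose that $d\le Q\le\sqrt x$ and $b\mid d^*$. Write $r=r(Q)$, $\alpha=\alpha(b)$ and $F=F_{d,b}$. We claim that, uniformly for $N\ge1$,
\begin{equation}\label{eq:SD}
\frac{S_{d,b}(x)}x=\sum_{j<N}\frac{[F]_j\Psi_j(\alpha,\log X)}{X^j}+O\left(\frac X{Q^{3/2}}+\frac{Q^{O(\varepsilon)}}d\cdot\frac{(N+1)!}{(rX)^N}\right).
\end{equation}
By the truncated Perron formula,
\[ S_{d,b}(x)=\frac1{2\pi i}\int_{1+1/X-iQ^2}^{1+1/X+iQ^2}\frac{F(s)x^s}{(s-1)^\alpha}\,ds+O(xX/Q^2). \]
Move the path to $\sigma=1-r$, with a loop around the segment $[1-r,1]$. Away from the loop, \eqref{eq:rect}, \eqref{eq:G} and $1/r\le Q^\varepsilon$ show that the integrand is $\ll Q^{O(\varepsilon)}x^\sigma/(d|s|)$. The horizontal segments therefore contribute $O(xQ^{-3/2})$. The vertical segments contribute $O(Q^{O(\varepsilon)}xe^{-rX}/d)$, which is acceptable because $e^{-rX}\le N!/(rX)^N$.

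Let $M$ be the maximum of $|F|$ on $|s-1|\le r$, so that $M\ll Q^{O(\varepsilon)}/d$ and $|[F]_j|\le Mr^{-j}$. Put $F_N(s)=\sum_{j<N}[F]_j(s-1)^j$. The quantity
\[ (N+1)M(|s-1|/r)^N \]
bounds $|F_N(s)|$ when $|s-1|\ge r$. By Schwarz's lemma, it also bounds $|F(s)-F_N(s)|$ when $|s-1|\le r$. We replace $F$ by $F_N$ on the loop and then extend the loop to $-\infty$. Since $0\le\alpha\le1\le N$, the integral involving $F-F_N$ can be collapsed onto the real axis. Together the two steps cost
\[ \ll(N+1)Mxr^{-N}\int_0^\infty e^{-uX}u^{N-\alpha}\,du\le Mx\frac{(N+1)!}{(rX)^N}. \]
By Hankel's formula, the integral over the extended loop is $x\sum_{j<N}[F]_jX^{\alpha-1-j}/\Gamma(\alpha-j)$. This proves \eqref{eq:SD}.

Put $\mathcal E_N(x)=C(x)/x-\sum_{j<N}\Phi_j(\log X)X^{-j}$. Multiply \eqref{eq:SD} by $\mu(d)\mu(b)$ and sum over $d\le Q$ and $b\mid d^*$. For $d>Q$, use \eqref{eq:Stail} and \eqref{eq:Phitail}. The outcome, uniformly for $N\ge1$ and large $Q\le\sqrt x$, is
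\begin{equation}\label{eq:master}
\mathcal E_N(x)\ll\frac{Q^{O(\varepsilon)}(N+1)!}{(r(Q)X)^N}+X^3\sum_{D=2Q,4Q,8Q,\dots}D^{-1/30}\sum_{j<N}\frac{(j+2)!}{(r(D)X)^j}.
\end{equation}

\subsection{The functions $\Phi_j$}\label{sec:phi}
Put $\Phi_j^{(y)}=\sum_{d\mid P(y)}\mu(d)\Phi_{j,d}$, so that $\Phi_j^{(y)}\to\Phi_j$ as $y\to\infty$. Fix $b\mid P(y)$. There is no $d$ with $b\mid d^*$ unless $b$ is cyclic. If it is, the relevant $d\mid P(y)$ are the products of $b$ with any set of primes $q\le y$ satisfying $q\nmid b$ and $(q-1,b)=1$. Summing over these $d$,
\[ \sum_d\mu(d)\mu(b)F_{d,b}(s)=s^{\alpha(b)-1}b^{-s}e^{H_b(s)}\prod_{\substack{q\le y\\(q-1,b)=1}}(1+q^{-s})^{-1}=A_{b,y}(s). \]
Hence $\Phi_j^{(y)}$ is the sum appearing in \eqref{eq:phi}, and that formula is proved.

We now estimate the change as $y$ passes a prime $p$. Let $b\mid P(p-1)$ be cyclic. Then $A_{b,p-1}=(1+p^{-s})A_{b,p}$ if $bp$ is cyclic, and $A_{b,p-1}=A_{b,p}$ otherwise. So
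\begin{equation}\label{eq:step}
\Phi_j^{(p)}(w)-\Phi_j^{(p-1)}(w)=\sum_{\substack{b\mid P(p-1)\\bp\text{ cyclic}}}\Big([A_{bp,p}]_j\Psi_j(\alpha(bp),w)-[p^{-s}A_{b,p}]_j\Psi_j(\alpha(b),w)\Big).
\end{equation}
Near $s=1$, write $p^{-s}A_{b,p}=e^{U}$ and $A_{bp,p}=e^{U+V}$, where
\[ V(s)=(\alpha(bp)-\alpha(b))\log s-\sum_{f\mid b}\mu(f)\ell_{fp}(s). \]
We use \eqref{eq:atone}, the bound $|\alpha(bp)-\alpha(b)|\le1/(p-1)$, and the identity
\begin{equation}\label{eq:logsum}
\sum_{f\mid b}\frac{\log f}{\phi(f)}=\frac b{\phi(b)}\sum_{q\mid b}\frac{\log q}q.
\end{equation}
With $h(b)=\sum_{f\mid b}f^{-3/4}$, these give
\begin{align*}
e^{U(1)}&\le(bp)^{-1}\exp(K_1(\log_23b)^2), & U^{(i)}(1)&\ll_i(h(b)\log bp)^i\quad(i\ge1),\\
V(1)&\ll(\log p)^2/p\ll1, & V^{(i)}(1)&\ll_ih(b)p^{-3/4}\quad(i\ge0).
\end{align*}
Let $\|\Psi_j\|$ be the maximum of $|\Psi_j|+|\partial\Psi_j/\partial\alpha|$ over $0\le\alpha\le1$, for the given $w$. The summand in \eqref{eq:step} equals
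\[ [e^U(e^V-1)]_j\Psi_j(\alpha(bp),w)+[e^U]_j\big(\Psi_j(\alpha(bp),w)-\Psi_j(\alpha(b),w)\big), \]
and by Leibniz's rule this is
\[ \ll_j\|\Psi_j\|\,p^{-7/4}\,b^{-1}\exp(K_1(\log_23b)^2)(h(b)\log bp)^{j+1}. \]
Considering separately $\log b\le(\log p)^2$ and $\log b>(\log p)^2$, we find that
\[ \exp(K_1(\log_23b)^2)(\log bp)^{j+1}\ll_jp^{1/8}b^{1/\log p}. \]
Also, $\sum_{b\mid P(p)}b^{-1+1/\log p}h(b)^{j+1}=\prod_{q\le p}(1+O_j(1/q))\ll_jp^{1/8}$. Consequently,
\begin{equation}\label{eq:stepbound}
\Phi_j^{(p)}(w)-\Phi_j^{(p-1)}(w)\ll_j\|\Psi_j\|\,p^{-3/2}.
\end{equation}

Suppose that $j\ge1$. Then $1/\Gamma(\alpha-j)\ll_j1-\alpha$ on $[0,1]$. It follows that $\|\Psi_j\|\ll_j1$ for $w\ge0$, and that $\Psi_j(\alpha,w)\to0$ as $w\to\infty$ for each $\alpha\in[0,1]$. By \eqref{eq:stepbound}, $\Phi_j^{(y)}\to\Phi_j$ uniformly on $[0,\infty)$. So $\Phi_j$ is bounded there and tends to $0$ at infinity.

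For $j=0$, \eqref{eq:stepbound} gives
\begin{equation}\label{eq:phi0}
\Phi_0(w)=\Phi_0^{(y)}(w)+O((w+1)y^{-1/2})\qquad(w\ge0).
\end{equation}
As $A_{b,y}(1)>0$, each $\Phi_0^{(y)}$ is the Laplace transform of a positive measure on $[0,1]$. The total masses $\Phi_0^{(y)}(0)$ are bounded. Any weak limit point $\nu$ of these measures has Laplace transform $\Phi_0$. In particular, $\Phi_0$ is bounded on $[0,\infty)$.

\subsection{Denouement}\label{sec:end}
For Theorem \ref{thm:main}, apply \eqref{eq:master} in case (I) with $Q=X^{30(N+3)}$. If $\varepsilon$ is small in terms of $N$, the first term is $O_N(X^{-N+1/2})$ and the second is $O_N(X^{-N})$. Using this with $N+1$ in place of $N$,
\[ \mathcal E_N(x)=\Phi_N(\log X)X^{-N}+O_N(X^{-N-1/2}). \]
By \S\ref{sec:phi}, this is $o(X^{-N})$ for each $N\ge1$. Theorem \ref{thm:main} follows, with \eqref{eq:measure} being the case $N=1$.

For Theorem \ref{thm:uniform}, apply \eqref{eq:master} in case (II) with $Q=\Ll(x)^{30}$ and $N=\lfloor\kappa\log\Ll(x)\rfloor$. Then $r(Q)X=(\kappa-\varepsilon+o(1))\log\Ll(x)$. By Stirling's formula, the first term is $\ll\Ll(x)^{-\kappa+O(\varepsilon)}$.

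In the second term, write $D=Q^u$, where $u>1$. We have $N\le2r(Q)X$ and $r(Q)/r(D)\le\log_2D/\log_2Q\le u$. So for $j<N$,
\[ \frac{(j+2)!}{(r(D)X)^j}\le(N+1)^2(2u)^j\le(N+1)^2e^{uN}\le(N+1)^2D^{1/60}. \]
The second term is thus $\ll X^6Q^{-1/60}=X^6\Ll(x)^{-1/2}$. As $\varepsilon$ is arbitrarily small, Theorem \ref{thm:uniform} follows. \qed

\section{Proof of Theorem \ref{thm:second}}

Put $w=\log_2x$ and $v=\log w$. By Theorem \ref{thm:main}, $C(x)/x=\Phi_0(w)+O(e^{-w})$.

\subsection{An Euler product}
We first show that
\begin{equation}\label{eq:product}
\Phi_0(w)=\Pi(w)+O(w^{-4/5}),\qquad\text{where}\quad\Pi(w)=\prod_p\Big(1-\frac1p\Big)\Big(1+\frac{e^{-w/p}}p\Big).
\end{equation}
The weights $e^{-w/p}$ are those that appear in \cite{pollack,stucky}.

Take $y=w^4$ in \eqref{eq:phi0}. For $b\mid P(y)$, let $\beta=\beta(b)=\sum_{p\mid b}1/p$. By \eqref{eq:atone} and \eqref{eq:logsum},
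\[ \log\frac{bA_{b,y}(1)}{A_{1,y}(1)}=\sum_{\substack{f\mid b\\f>1}}\mu(f)\ell_f(1)+\sum_{\substack{q\le y\\(q-1,b)>1}}\log\Big(1+\frac1q\Big)\ll\beta v^2. \]
Thus a cyclic $b$ contributes $A_{1,y}(1)\theta_b/b$ to $\Phi_0^{(y)}(w)$, where
\[ \theta_b=\exp\big(-(1-\alpha(b))w+O(\beta v^2)\big)/\Gamma(\alpha(b)). \]
We claim that $\theta_b=e^{-\beta w}+O(w^{-4/5})$. If $\beta\le w^{-9/10}$, this holds because $1-\alpha(b)=\beta+O(\beta^2)$. If $\beta>w^{-9/10}$, both $\theta_b$ and $e^{-\beta w}$ are $O(1/w)$, since $1-\alpha(b)\ge1-e^{-\beta}\gg\beta/\log_2y$.

As $A_{1,y}(1)=(1+O(1/y))\prod_{p\le y}(1-1/p)$, we arrive at
\[ \Phi_0(w)=\prod_{p\le y}\Big(1-\frac1p\Big)\sum_{\substack{b\mid P(y)\\b\text{ cyclic}}}\frac{e^{-\beta(b)w}}b+O(w^{-4/5}). \]
A noncyclic $b\mid P(y)$ is divisible by some $pq$ with $q\equiv1\pmod p$. Including these $b$ changes the right side by $\ll v\sum_pe^{-w/p}/p^2\ll v/w$. The main term then becomes the part of $\Pi(w)$ with $p\le y$. The remaining factors are $1+O(w/p^2)$, and \eqref{eq:product} follows.

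\subsection{The explicit formula}
We have $\log\Pi(w)=-T_1-T_2+O(1/w)$, where
\[ T_1=\sum_{n\ge2}\frac{\Lambda(n)}{n\log n}(1-e^{-w/n}),\qquad T_2=\sum_{k\ge2}\sum_p\frac{e^{-w/p^k}}{kp^k}. \]
The terms of $T_2$ with $k\ge3$ contribute $O(w^{-2/3})$. For $k=2$ we use the prime number theorem and $\int_0^\infty e^{-w/t^2}t^{-2}\,dt=\frac12\sqrt{\pi/w}$. This gives
\begin{equation}\label{eq:T2}
T_2=\frac{\sqrt\pi}{2v\sqrt w}+O\Big(\frac1{v^2\sqrt w}\Big).
\end{equation}

Put $R(u)=\sum_n\Lambda(n)n^{-1-u}e^{-w/n}$. From $1/\log n=\int_0^\infty n^{-u}\,du$ we get
\[ T_1=\lim_{\delta\downarrow0}\Big(\log\zeta(1+\delta)-\int_\delta^\infty R(u)\,du\Big). \]
The range $u>1$ contributes $O(1/w)$. For $0<u\le1$, Mellin inversion and a shift of the contour to $\Re z=u+\frac32$ give
\begin{align*}
R(u)&=-\frac1{2\pi i}\int_{\Re z=u/2}\Gamma(z)w^{-z}\frac{\zeta'}\zeta(1+u-z)\,dz\\
&=\Gamma(u)w^{-u}-\sum_\rho\Gamma(1+u-\rho)w^{\rho-1-u}+O(w^{-3/2}),
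\end{align*}
uniformly in $u$. As $\delta\downarrow0$, we have $\log\zeta(1+\delta)=-\log\delta+o(1)$ and
\[ \int_\delta^1\frac{w^{-u}}u\,du=-\gamma-\log(\delta v)+O(1/w)+o(1). \]
Since $\Gamma(u)=1/u+(\Gamma(1+u)-1)/u$, it follows that
\[ T_1=-\log B(v)+\sum_\rho w^{\rho-1}\int_0^1\Gamma(1+u-\rho)e^{-uv}\,du+O(1/w). \]
By Stirling's formula, the last integral is $\Gamma(1-\rho)/v+O(|\rho|^{-2}v^{-2})$. Using $\Re\rho=\frac12$, and combining with \eqref{eq:product} and \eqref{eq:T2}, we obtain the formula in Theorem \ref{thm:second}.

Finally, each zero $\rho=\frac12+it$ has $|t|>14$, so that
\[ |\Gamma(1-\rho)|=\sqrt{\pi/\cosh\pi t}\le2\cdot10^{-7}|\rho|^{-2}. \]
As $\sum_\rho|\rho|^{-2}=2+\gamma-\log4\pi<0.05$, the sum on $\rho$ is smaller than $10^{-8}$ in absolute value. \qed

\section{The limit of the method}\label{sec:limit}

The saving in Theorem \ref{thm:uniform} is essentially $x^{r(Q)}$, with $r(Q)$ about $\frac12\log_3Q/\log_2Q$. Although the $H_b$ are analytic in $\sigma>\frac12$, this width cannot be more than doubled. The phenomenon is related to the irregularities of sifted sets studied by Granville and Soundararajan \cite{GS}.

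\begin{prop}\label{prop:limit}
Fix $\varepsilon>0$. For all large $Q$ there is a cyclic $b\le Q$ such that $H_b$ has no analytic continuation satisfying $\Re H_b\le\log Q$ to the region
\[ \sigma\ge1-(1+\varepsilon)\frac{\log_3Q}{\log_2Q},\qquad|t|\le Q. \]
\end{prop}

\begin{proof}
Suppose otherwise. Put $Y=\frac12\log Q$, $k=\lfloor\log Y\rfloor$ and $r=(1+\frac\varepsilon2)\log_2Y/\log Y$. By the Borel--Carath\'eodory inequality, every cyclic $b\le Q$ satisfies $H_b(s)\ll Y^2$ in the rectangle $1-r\le\sigma\le2$, $|t|\le Q/2$.

Fix $0<\delta<\frac12$ with $(1-\delta)(1+\frac\varepsilon2)>1$. Join two primes $p<q$ in $(Y^{1-\delta},Y]$ when $p\mid q-1$. Each vertex has at most one smaller neighbor, so this graph is a forest and can be $2$-colored. One color class $\Pp$ has $\sum_{p\in\Pp}1/p\ge\delta/3$. Every product of distinct primes from $\Pp$ is cyclic and at most $Q$.

Form $b$ by including each $p\in\Pp$ independently with probability $u$. Let $m_q$ be the number of primes of $\Pp$ dividing $q-1$. By \eqref{eq:H}, the mean of $H_b(s)$ is
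\[ \sum_q(1-u)^{m_q}\log(1+q^{-s})-a(u)\log\frac s{s-1},\qquad a(u)=\prod_{p\in\Pp}\Big(1-\frac u{p-1}\Big). \]
Take the $k$th difference in $u$ at the points $0,1/k,\dots,1$. The result has the form
\[ J(s)=\sum_q\lambda_q\log(1+q^{-s})-c\log\frac s{s-1}, \]
and it is $O(2^kY^2)$ in the rectangle and on the line $\sigma=2$. Put $U=Y^{(1-\delta)k}$. For $q\le U$ we have $m_q<k$, and so $\lambda_q=0$. On the other hand, $c=k^{-k}a^{(k)}(u_0)$ for some $u_0\in[0,1]$. Hence
\[ |c|\ge k^{-k}a(1)\sum_{\substack{p_1,\dots,p_k\in\Pp\\\text{distinct}}}\frac1{p_1\cdots p_k}\gg\Big(\frac\delta{4k}\Big)^k. \]

Since $\log\frac s{s-1}=\int_1^\infty\xi^{-s}(1-1/\xi)\,d\xi/\log\xi$, Mellin inversion gives
\[ \left|\frac1{2\pi i}\int_{\sigma=2}\frac{J(s)U^s}{s(s+1)}\,ds\right|=|c|\int_1^U\Big(1-\frac\xi U\Big)\Big(1-\frac1\xi\Big)\frac{d\xi}{\log\xi}\gg\frac{|c|U}{\log U}. \]
Moving the part $|t|\le Q/2$ of the path to $\sigma=1-r$ shows that the left side is $\ll2^kY^2(U^{1-r}+U^2/Q)\ll2^kY^2U^{1-r}$. Thus
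\[ k^{-k}\ll Y^{O(1)}(\log Y)^{-(1-\delta)(1+\varepsilon/2)k}, \]
which is false for large $Y$.
\end{proof}

Proposition \ref{prop:limit} concerns the individual Euler products. It gives no lower bound for the error in Theorem \ref{thm:uniform}, because the contributions of different $b$ might cancel.

\end{document}
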